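# Limit laws for self-normalized partial sums of mixing time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible limits of the partial sums of a strongly mixing stationary sequence in $\mathbb R^d$ when they are normalized by the $\ell^p$-modulus of the sample. Neither regular variation nor a mixing rate is assumed. If the marginal law has a finite moment of some positive order, every integrable limit is the ratio of a jointly stable pair. For $p>1$ all such ratios occur as limits. Integrability is automatic if a moment of order greater than one is finite, or if the sequence is $\varphi$-mixing. Under an anti-clustering condition which covers all $m$-dependent and all $\psi$-mixing sequences, we prove more: for $p>1$, a non-zero limit forces sums and moduli to converge jointly under a regularly varying deterministic normalization. This carries the theorems of Giné, Götze and Mason and of Chistyakov and Götze over to time series. Examples show that the first result fails under logarithmic moments and the second under exponential $\varphi$-mixing.

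## 1. Introduction

Let $(X_t)$ be a strictly stationary sequence in $\mathbb R^d$ whose generic element $X$ satisfies $\mathbb P(X\ne0)>0$. For fixed $p\in(0,\infty)$ we write
$$
S_n=\sum_{t=1}^nX_t,\qquad V_n=\gamma_{n,p}^p=\sum_{t=1}^n|X_t|^p,\qquad R_n=\frac{S_n}{\gamma_{n,p}},
$$
with $0/0=0$. The case $p=2$ is studentization.

The ratio $R_n$ can be computed without knowing the tail of $X$, yet its limit theory is normally derived from assumptions on this tail. One first finds constants $a_n$ such that
$$
a_n^{-1}(S_n,\gamma_{n,p})\xrightarrow{d}(\xi,\zeta),\tag{1.1}
$$
and then divides. The limit is an *$(\alpha,p)$-stable pair* for some $\alpha\in(0,p]$. By this we mean that $\zeta>0$ a.s. and that iid copies satisfy
$$
\sum_{j=1}^n(\xi_j,\zeta_j^p)\overset d=(n^{1/\alpha}\xi,\;n^{p/\alpha}\zeta^p),\qquad n\ge1 .
$$

Matsui, Mikosch and Wintenberger [17, 18] prove (1.1) for regularly varying time series under mixing and anti-clustering conditions, and they describe $\xi/\zeta$ in terms of the extremal clusters. For related sufficient conditions see Davis and Hsing [7], Krizmanić [12] and, for Gaussian limits, Choi and Moon [5]. Two questions remain. Can self-normalization produce limits other than stable ratios? Can $R_n$ converge although (1.1) fails for every choice of $(a_n)$?

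For iid variables these questions go back to the conjectures of Logan, Mallows, Rice and Shepp [14]. When $d=1$ and $p=2$ they were settled by Giné, Götze and Mason [9] for the normal limit and by Chistyakov and Götze [4] in general. Li et al. [13] treat the normal limit for independent triangular arrays. A parallel problem for randomly weighted averages was posed by Breiman [3]; see Mason and Zinn [16], Kevei and Mason [11] and, for its recent status, Pavlenkov [20].

All these converse results assume independence. For strongly mixing sequences and *deterministic* normalization, Ibragimov's theorem [10, Theorem 18.1.1] states that limit laws are stable. Its proof rests on convergence of types, which does not apply to a random normalization. We are not aware of an earlier counterpart for self-normalized sums.

We address both questions for strongly mixing sequences with $\mathbb E|X|^\delta<\infty$ for some $\delta>0$.

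* Every integrable limit of $(R_n)$ is a stable ratio (Theorem 3.1). In particular, let $1<\alpha\le p$. The limit laws of strongly mixing sequences with finite moments of all orders below $\alpha$ are *exactly* the $(\alpha,p)$-stable ratios.
* Convergence of $(R_n)$ does not imply (1.1). A studentized sum can be asymptotically standard normal although the tail of $X$ is of order $x^{-\alpha}$, $\alpha<2$, and is not regularly varying (Example 5.3). For stochastically compact moduli, Theorem 3.6 gives the necessary and sufficient condition which replaces (1.1).
* If $p>1$ and long clusters are sufficiently rare, convergence to a non-zero limit does imply (1.1) (Theorem 4.1).

The proofs rest on one identity. Along subsequences, sums and moduli converge to a Lévy process with some exponent $\Psi(u,\lambda)$. We show that
$$
\Psi(u,\lambda)=\Psi\big(0,H(u,\lambda)\big),
$$
where $H$ is an explicit transform of the law of the limit ratio. Thus the laws of the ratio and of the denominator determine the joint law. Subsequential infinitely divisible limits were used for independent arrays by Mason [15], and the study of all rescalings of a function is familiar from Mercerian theorems [1, Chapter 5]. The main new step is the proof of the identity by means of a Cauchy transform.

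Section 2 contains the conditions and the basic tools. In Section 3 we identify the limit laws and their domains of attraction. Section 4 deals with joint convergence and studentized sums, and Section 5 with examples. Auxiliary results are proved in the appendices.

## 2. Preliminaries

### 2.1. Mixing condition

Let $\mathcal F_{\le0}=\sigma(X_t,t\le0)$ and $\mathcal F_{\ge m}=\sigma(X_t,t\ge m)$. Throughout the paper $(X_t)$ is **strongly mixing**:
$$
\alpha_{\rm mix}(m)=\sup_{E\in\mathcal F_{\le0},\,E'\in\mathcal F_{\ge m}}|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|\to0,\qquad m\to\infty .
$$
Then $(X_t)$ is ergodic and $V_n\to\infty$ a.s. The *moment index* is
$$
\alpha_0=\sup\{\delta\in(0,p]:\mathbb E|X|^\delta<\infty\},\qquad \sup\emptyset=0 .
$$
The letter $c$ stands for positive constants which may change from line to line.

### 2.2. The anti-clustering condition

For $m\ge1$ and $\theta,C>0$ consider the inequality
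$$
\mathbb P(E\cap E')\le \mathbb P(E)\,\big(\theta+C\,\mathbb P(E')\big),\qquad E\in\mathcal F_{\le0},\ E'\in\mathcal F_{\ge m}.\tag{2.1}
$$
The **anti-clustering condition** requires that for every $\rho>0$ there exist $m$ and $C$ such that (2.1) holds with $\theta=\rho^m$. Unlike its namesake in [17], it does not involve a normalizing sequence.

The condition holds for $m$-dependent sequences, for $\psi$-mixing sequences with any rate, and for $\varphi$-mixing sequences with $\liminf_m\varphi(m)^{1/m}=0$. We refer to Bradley [2] for these notions.

### 2.3. A transform of the limit ratio

Let $R$ be an integrable random vector with characteristic function $\chi$. For $u\in\mathbb R^d$ and $\operatorname{Re}\lambda>0$ define
$$
L(u,\lambda)=\log\lambda+\int_0^\infty\big(1-\chi(y^{1/p}u)\big)\,e^{-\lambda y}\,\frac{dy}y,\qquad H=e^{L}.\tag{2.2}
$$
For $p=1$ we have $L=\mathbb E\log(\lambda-iu^\top R)$, the transform in the Markov–Krein identity; see Pitman [22]. For $p=2$ and $R\sim N(0,\sigma^2)$ we have $H=\lambda+\sigma^2u^2/2$.

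The integral in (2.2) is bounded by $\Gamma(1/p)\,\mathbb E|R|\,|u|(\operatorname{Re}\lambda)^{-1/p}$. The function $L$ is continuously differentiable, and both $L$ and its gradient $\nabla L$ in $u$ are holomorphic in $\lambda$. Moreover,
$$
H(0,\lambda)=\lambda,\qquad H(ru,r^p\lambda)=r^pH(u,\lambda),\qquad \partial_\lambda L(u,\lambda)=\int_0^\infty\chi(y^{1/p}u)\,e^{-\lambda y}\,dy .\tag{2.3}
$$
We fix $\varepsilon>0$ such that
$$
|H(u,\lambda)-\lambda|\le1/8\qquad\text{for }|u|\le\varepsilon,\ |\lambda-1|\le1/2,\tag{2.4}
$$
and put $\mathcal K=\{(u,\lambda):\lambda>0,\ |u|<\varepsilon\lambda^{1/p}\}$. By homogeneity, $|H-\lambda|\le\lambda/8$ on $\mathcal K$.

A random vector $(\xi,v)$ in $\mathbb R^d\times[0,\infty)$ will be called an *$R$-pair* if
$$
\mathbb E\,e^{iu^\top\xi-\lambda v}=\mathbb E\,e^{-H(u,\lambda)v},\qquad(u,\lambda)\in\mathcal K.\tag{2.5}
$$
The class of $R$-pairs is closed under independent sums, under mixtures, and under the scalings $(\xi,v)\mapsto(r\xi,r^pv)$, $r>0$.

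**Lemma 2.1.**

1. *The law of an $R$-pair $(\xi,v)$ is determined by the law of $v$.*
2. *Suppose that $v_k\xrightarrow{d}v$ and that, for $(\xi_k,v_k)$, the difference of the two sides of (2.5) tends to zero pointwise on $\mathcal K$. Then $(\xi_k,v_k)$ converges in distribution to an $R$-pair.*
3. *If $(\xi,v)$ is an $R$-pair and $v>0$ a.s., then $\xi/v^{1/p}\overset d=R$.*

*Proof.* (1) For fixed $u$, the left-hand side of (2.5) is holomorphic in $\lambda$ and is prescribed for all large $\lambda$.

(2) For $u\ne0$ take $\lambda=(2|u|/\varepsilon)^p$. Then
$$
\limsup_k|1-\mathbb Ee^{iu^\top\xi_k}|\le\mathbb E[1-e^{-\lambda v}]+\mathbb E|1-e^{-H(u,\lambda)v}|,
$$
and the right-hand side vanishes as $u\to0$. Hence $(\xi_k)$ is tight. All subsequential limits are $R$-pairs, and they coincide by (1).

(3) Differentiate (2.5) in $\lambda$ and evaluate at $(y^{1/p}u,y\lambda)$. By homogeneity,
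$$
\mathbb E\big[v\,e^{iy^{1/p}u^\top\xi-\lambda yv}\big]=\partial_\lambda H(u,\lambda)\,\mathbb E\big[v\,e^{-yH(u,\lambda)v}\big].
$$
Let $\tilde\chi$ be the characteristic function of $\xi/v^{1/p}$. Integration over $y>0$ gives $\int_0^\infty\tilde\chi(y^{1/p}u)e^{-\lambda y}dy=\partial_\lambda L(u,\lambda)$ for all large $\lambda$. By (2.3) and the uniqueness of Laplace transforms, $\tilde\chi=\chi$. ∎

### 2.4. Properties of scaling limits

No normalizing sequence is given, so we attach a sample size to every scale $b>0$:
$$
N(b)=\min\{n\ge1:\mathbb E\,e^{-V_n/b^p}\le e^{-1}\}.
$$
This function is finite and non-decreasing, and it tends to infinity. The next two lemmas are proved in Appendix A.

**Lemma 2.2.** *Assume that $(R_n)$ is tight. Every sequence tending to infinity has a subsequence $(b_k)$ with the following property. There exist $\kappa\ge0$ and a Lévy process $(S(t),V(t))$ in $\mathbb R^d\times[0,\infty)$ such that, whenever $n_k/N(b_k)\to t\in[0,\infty)$,*
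$$
\mathbb E\,e^{iu^\top S_{n_k}/b_k-\lambda V_{n_k}/b_k^p}\to e^{-\kappa t}\,\mathbb E\,e^{iu^\top S(t)-\lambda V(t)}=:e^{-t\Psi(u,\lambda)},\qquad u\in\mathbb R^d,\ \lambda>0.\tag{2.6}
$$
*The Bernstein function $\Phi=\Psi(0,\cdot)$ satisfies $\Phi(0+)=\kappa$ and $\Phi(1)=1$. Moreover:*

1. *For $r>0$ we have $N(b_k)/N(b_k/r)\to\Phi(r^p)$, and along $(b_k/r)$ relation (2.6) holds with the exponent $\Psi^{(r)}(u,\lambda)=\Psi(ru,r^p\lambda)/\Phi(r^p)$.*
2. *$S(t)=0$ a.s. on $\{V(t)=0\}$. If $R_n\xrightarrow{d}R$ and $\kappa=0$, then*
$$
\mathbb P\big(V(t)>0,\ S(t)/V(t)^{1/p}\in\cdot\,\big)\le\mathbb P(R\in\cdot\,),\qquad t>0.\tag{2.7}
$$

We call $\Psi$ a *scaling limit*, and we call it *proper* if $\kappa=0$. The functions $\Psi(u,\cdot)$ and $\Phi$ extend holomorphically to $\operatorname{Re}\lambda>0$. For a proper limit, $\Phi'>0$ on $(0,\infty)$ and $\mathbb P(V(t)=0)=e^{-t\Phi(\infty)}$.

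**Lemma 2.3.** *If $(R_n)$ is tight and $\alpha_0>0$, there exist a scaling limit and a number $\beta\ge\alpha_0/p$ such that $\log\Phi(\lambda)/\log\lambda\to\beta$ both as $\lambda\downarrow0$ and as $\lambda\to\infty$. This limit is proper, and $V(t)>0$ a.s. for $t>0$.*

## 3. Limit laws under strong mixing

### 3.1. The class of limit ratios

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.

**Theorem 3.1.** *Let $(X_t)$ be strongly mixing with $\alpha_0>0$, and let $R_n\xrightarrow{d}R$. Assume $\mathbb E|R|<\infty$. This holds automatically if $\alpha_0>1$, if $p\le1$, if $(X_t)$ is $\varphi$-mixing, or if the anti-clustering condition holds.*

1. *For every $\alpha\in(0,\alpha_0]$ there is an $(\alpha,p)$-stable pair $(\xi,\zeta)$ with $R\overset d=\xi/\zeta$. It is given by*
$$
\mathbb E\,e^{iu^\top\xi-\lambda\zeta^p}=\exp\big(-e^{(\alpha/p)L(u,\lambda)}\big),\qquad u\in\mathbb R^d,\ \lambda>0.\tag{3.1}
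$$
2. *There is an iid sequence $(W_j,B_j)$ in $\mathbb R^d\times(0,\infty)$, independent of $(\Gamma_j)$, such that for every $\alpha\in(0,\alpha_0)$,*
$$
R\overset d=\frac{\sum_{j\ge1}\Gamma_j^{-1/\alpha}W_j}{\big(\sum_{j\ge1}\Gamma_j^{-p/\alpha}B_j^p\big)^{1/p}},\tag{3.2}
$$
*where both series converge a.s.*

*Conversely, let $p>1$ and let $(\xi,\zeta)$ be any $(\alpha,p)$-stable pair. Then $R_n\xrightarrow{d}\xi/\zeta$ for some strongly mixing stationary sequence with $\alpha_0\ge\alpha$.*

**Remark 3.2.** The limits found in [17, 18] under regular variation have series representations of the type (3.2), with centering for $\alpha>1$. There $W_j$ and $B_j$ are the sum and the $\ell^p$-norm of an extremal cluster. Theorem 3.1 shows that convergence alone forces this structure. It also shows that, under dependence, the limit law does not determine $\alpha$.

We leave two cases open: normalization by the maximum, and non-integrable limits. The latter can occur only if $\alpha_0\le1<p$.

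**Remark 3.3.** For integrable $R$, parts (1) and (2) remain true if $V_n=\sum_{t\le n}Y_t^p$. Here $(X_t,Y_t)$ is any strongly mixing stationary sequence with $Y_t\ge0$ and $\mathbb P(Y_t>0)>0$, and $\alpha_0$ is the moment index of $Y_t$. The proof is the same, since $\mathbb P(V_n=0)\to0$.

Thus, for a strongly mixing real sequence with some finite positive moment, every limit law of a sample autocorrelation has the form (3.2) with $p=1$. The theorem applies in the same way to the Greenwood statistics and the bounded ratios of norms considered in [17].

The proof of Theorem 3.1 is based on the following identity.

**Proposition 3.4.** *Let $R_n\xrightarrow{d}R$ with $\mathbb E|R|<\infty$, and let $\Psi$ be a proper scaling limit. There is $u_0\in(0,\infty]$ such that*
$$
\Psi(u,\lambda)=\Phi\big(H(u,\lambda)\big),\qquad(u,\lambda)\in\mathcal K,\ |u|<u_0.\tag{3.3}
$$
*If $\Phi$ grows at least like a positive power at infinity, one can take $u_0=\infty$. In that case $(S(t),V(t))$ is an $R$-pair for every $t$.*

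*Proof.* We will derive and then solve the equation
$$
\partial_\lambda L\cdot u^\top\nabla\Psi=\partial_\lambda\Psi\cdot u^\top\nabla L .\tag{3.4}
$$

*Step 1: a moment identity.* Write $F=e^{-\Psi}$ and $q=\mathbb P(V(1)=0)<1$. Let $R(j)=S(j)/V(j)^{1/p}$, with $0/0=0$. By (2.7), $\mathbb E|R(1)|\le\mathbb E|R|$. Hence $F$ and $\Psi$ are continuously differentiable for $\operatorname{Re}\lambda>0$, and their gradients are holomorphic in $\lambda$.

Fix $u$. For $x\in\mathbb R$ put $y_x=e^{px}V(1)$ and
$$
z(x)=F(e^xu,e^{px})=\mathbb E\,e^{iy_x^{1/p}u^\top R(1)-y_x},\qquad \nu(x)=-p\,e^{px}\,\partial_\lambda F(e^xu,e^{px}).
$$
The functions $\nu$ and $z'$ are continuous. The substitution $y=y_x$ shows that
$$
\int|\nu|\,dx\le1,\qquad \int|z'|\,dx\le1+\Gamma(1+1/p)\,|u|\,\mathbb E|R| .
$$
For an integer $j\ge1$, the transform of $(S(j),V(j))$ is $F^j$. The substitution $y=e^{px}V(j)$ therefore gives
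$$
\int j\,z^{j-1}\nu\,dx=\mathbb E\Big[\mathbf 1(V(j)>0)\int_0^\infty e^{iy^{1/p}u^\top R(j)-y}\,dy\Big].
$$
By (2.7) and (2.3), the right-hand side differs from $\partial_\lambda L(u,1)$ by at most $q^j$. Also $\int jz^{j-1}z'\,dx=q^j-1$, because $z(-\infty)=1$ and $z(\infty)=q$. Consequently the function $\sigma=\nu+\partial_\lambda L(u,1)\,z'$ satisfies
$$
\Big|\int z(x)^{j-1}\sigma(x)\,dx\Big|\le2q^j,\qquad j\ge1.\tag{3.5}
$$

*Step 2: the shape of the curve $z$.* Let $z_0(x)=\mathbb Ee^{-y_x}$ be the curve for $u=0$. It decreases from $1$ to $q$, and
$$
z_0(0)=e^{-1},\qquad -z_0'(0)=a:=p\,\Phi'(1)/e,\qquad|z_0''|\le p^2 .
$$
Since $y^{1/p}(1+y)e^{-y}$ is bounded, there is a constant $C_0$, depending only on $p$ and $\mathbb E|R|$, such that
$$
|z-z_0|+|z'-z_0'|\le C_0|u|\qquad\text{on }\mathbb R .
$$
Put $x_0=a/(2p^2)$ and $w_0=ax_0/2$. Then $z_0'\le-a/2$ on $[-x_0,x_0]$. Hence $|z_0(x)-e^{-1}|\ge w_0$ for $|x|\ge x_0$, and $q\le e^{-1}-w_0$.

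Assume that $C_0|u|<(a\wedge w_0)/2$. Since $\Phi'(1)\le1$, this holds for $|u|<c_0\Phi'(1)^2$, where $c_0>0$ depends only on $p$ and $\mathbb E|R|$. Consider the vertical strip
$$
\Omega=\{w\in\mathbb C:|\operatorname{Re}w-e^{-1}|<w_0/2\}\subset\{|w|>q\}.
$$
We have $z(0)\in\Omega$, and $z(x)\notin\Omega$ for $|x|\ge x_0$. On $[-x_0,x_0]$ the real part of $z$ is strictly decreasing. Thus the curve crosses $\Omega$ exactly once, along the graph of a $C^1$ function. The complement of this graph in $\Omega$ has two components, both unbounded.

*Step 3: the Cauchy transform.* Let $\varsigma$ be the image of the complex measure $\sigma(x)\,dx$ under $z$. It is finite and is carried by the closed unit disc. Its Cauchy transform
$$
\mathcal C(w)=\int\frac{\sigma(x)}{w-z(x)}\,dx
$$
is locally integrable and holomorphic off the support of $\varsigma$. It satisfies $\bar\partial\mathcal C=\pi\varsigma$ in the sense of distributions.

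For $|w|>1$ we have $\mathcal C(w)=\sum_{j\ge1}w^{-j}\int z^{j-1}\sigma\,dx$. By (3.5) this series is holomorphic on $\{|w|>q\}$, hence on $\Omega$. By the identity theorem it agrees with $\mathcal C$ on both components found in Step 2, and so almost everywhere in $\Omega$. It follows that $\varsigma$ vanishes on $\Omega$.

As $z$ is injective on $z^{-1}(\Omega)$ and $\sigma$ is continuous, we obtain $\sigma(0)=0$. This means that at $(u,1)$,
$$
p\,\partial_\lambda F=\partial_\lambda L\,\big(u^\top\nabla F+p\,\partial_\lambda F\big).
$$
The homogeneity in (2.3) gives $u^\top\nabla L+p\,\partial_\lambda L=p$ at $(u,1)$. Hence (3.4) holds at $(u,1)$ whenever $|u|<c_0\Phi'(1)^2$.

*Step 4: continuation.* Let $\iota(\lambda)=\lambda\Phi'(\lambda)/\Phi(\lambda)$. We apply the last conclusion to $\Psi^{(r)}$ with $r=\lambda^{1/p}$. It shows that (3.4) holds at $(u,\lambda)$ if $|u|<c_0\,\iota(\lambda)^2\lambda^{1/p}$. Define
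$$
u_0=c_0\sup_{\lambda>0}\iota(\lambda)^2\lambda^{1/p}.
$$
For $|u|<u_0$, equation (3.4) holds for $\lambda$ in an interval, and hence for all $\lambda$ with $\operatorname{Re}\lambda>0$. If $\Phi$ grows at least like a positive power, then $\limsup_{\lambda\to\infty}\iota(\lambda)>0$ and $u_0=\infty$.

*Step 5: solution of (3.4).* By rescaling it suffices to prove (3.3) for $\lambda=1$ and $|u|<\varepsilon\wedge u_0$. Let $s\in[0,1]$. By (2.4) and Rouché's theorem, the equation $H(su,\lambda)=H(u,1)$ has exactly one root $\lambda(s)$ in $|\lambda-1|<1/2$, and this root is simple. Therefore $\lambda(\cdot)$ is $C^1$, with
$$
\lambda(1)=1,\qquad\lambda(0)=H(u,1),\qquad\lambda'(s)=-\frac{u^\top\nabla L}{\partial_\lambda L}\big(su,\lambda(s)\big).
$$
By (3.4), $s\mapsto\Psi(su,\lambda(s))$ has derivative zero on $(0,1)$. Its values at $s=1$ and $s=0$ are the two sides of (3.3). ∎

*Proof of Theorem 3.1.* The integrability statements are proved in Appendix C and the converse in Example 5.1.

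Take the scaling limit of Lemma 2.3, and let $(W_j,B_j^p)$ be iid copies of $(S(1),V(1))$. By Proposition 3.4 they are $R$-pairs. Let $\alpha<\alpha_0$. The behavior of $\Phi$ at zero gives $\mathbb EB_1^\alpha<\infty$. Hence $v=\sum_j\Gamma_j^{-p/\alpha}B_j^p$ converges a.s. and has Laplace transform $\exp(-c\lambda^{\alpha/p})$.

Conditionally on $(\Gamma_j)$, the partial sums of
$$
\sum_{j\ge1}\big(\Gamma_j^{-1/\alpha}W_j,\ \Gamma_j^{-p/\alpha}B_j^p\big)
$$
are $R$-pairs whose second coordinates converge. By Lemma 2.1(2) they converge in distribution to an $R$-pair. The summands are conditionally independent, so the convergence is almost sure. The sum $(\xi,v)$ is a mixture of $R$-pairs and hence an $R$-pair. Now Lemma 2.1(3) gives (3.2).

After rescaling, we have an $R$-pair $(\xi,v)$ with $\mathbb Ee^{-\lambda v}=\exp(-\lambda^{\alpha/p})$ for every $\alpha<\alpha_0$. Letting $\alpha\uparrow\alpha_0$ in Lemma 2.1(2), we obtain one for $\alpha=\alpha_0$ as well. Put $\zeta=v^{1/p}$, so that $\xi/\zeta\overset d=R$.

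The sum of $n$ independent copies of $(\xi,v)$ and the vector $(n^{1/\alpha}\xi,n^{p/\alpha}v)$ are $R$-pairs with the same second marginal. By Lemma 2.1(1) they have the same law, so $(\xi,\zeta)$ is $(\alpha,p)$-stable. Formula (3.1) holds on $\mathcal K$ by (2.5) and extends by analyticity in $\lambda$. ∎

**Corollary 3.5.** *Let $(X_t)$ be strongly mixing and $R_n\xrightarrow{d}R$.*

1. *If $p=2$ and $\mathbb E|X|^\delta<\infty$ for all $\delta<2$, then $R$ is centered Gaussian, possibly degenerate.*
2. *If $p>1$ and the assumptions of Theorem 3.1 hold, then every projection $u^\top R$ either vanishes a.s. or has a density.*

*Proof.* (1) Take $\alpha=p=2$ in Theorem 3.1. Then $\zeta=1$ and $\xi$ is strictly $2$-stable.

(2) Use (3.2) with $\alpha<1\wedge\alpha_0$, and condition on all variables except $\Gamma_1$. Then $y=\Gamma_1^{-1/\alpha}$ has a density, and $u^\top R$ has the form $(ay+s)/(b^py^p+v)^{1/p}$ with $b,v>0$. The denominator is strictly convex in $y$. Hence this analytic function of $y$ is non-constant unless $a=s=0$. In that case the numerator vanishes. The numerator is a strictly $\alpha$-stable variable, so it vanishes with probability zero or one. ∎

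### 3.2. Domains of attraction

**Theorem 3.6.** *Let $(X_t)$ be strongly mixing. Assume that, for some constants $a_n>0$, the sequence $(\gamma_{n,p}/a_n)$ is tight and all its subsequential limits are a.s. positive. Let $R$ be integrable. Then $R_n\xrightarrow{d}R$ if and only if*
$$
\mathbb E\,e^{iu^\top S_n/a_n-\lambda V_n/a_n^p}-\mathbb E\,e^{-H(u,\lambda)V_n/a_n^p}\to0,\qquad(u,\lambda)\in\mathcal K.\tag{3.6}
$$
*If, in addition, $\gamma_{n,p}/a_n$ converges in distribution, then $R_n\xrightarrow{d}R$ if and only if (1.1) holds with $\xi/\zeta\overset d=R$.*

*Proof.* Assume (3.6). By Lemma 2.1(2), every subsequence of $(S_n/a_n,V_n/a_n^p)$ has a further subsequence which converges to an $R$-pair with positive second coordinate. Lemma 2.1(3) gives $R_n\xrightarrow{d}R$.

Conversely, let $R_n\xrightarrow{d}R$. Consider any $b_k\to\infty$ and put $n_k=N(b_k)$. Since $\mathbb E\exp(-V_{n_k}/b_k^p)\to e^{-1}$, the ratios $b_k/a_{n_k}$ stay away from $0$ and $\infty$. Hence $(V_{n_k}/b_k^p)$ is tight, and all scaling limits are proper.

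Therefore $g(1)>0$ for every $g$ in the compact, shift-invariant set $\mathcal G$ of Appendix A. By compactness, $g(1)\ge c>0$ on $\mathcal G$. By shift invariance, every scaling limit satisfies $\Phi(e^{pj})\ge e^{cj}$ for $j\ge1$. Thus Proposition 3.4 applies with $u_0=\infty$.

Tightness of $(V_n/a_n^p)$ implies that $a_n\to\infty$ and that $n/N(a_n)$ is bounded. By Lemma 2.2, every subsequence of $(S_n/a_n,V_n/a_n^p)$ has a further subsequence which converges to some $(S(t),V(t))$. This is an $R$-pair, and (3.6) follows. The last assertion now follows from Lemma 2.1(2) and the continuous mapping theorem. ∎

## 4. Joint convergence of sums and norms

### 4.1. Necessity of joint convergence

Under the anti-clustering condition, the convergence of the normalized moduli is a consequence rather than an assumption.

**Theorem 4.1.** *Let $p>1$. Assume that $(X_t)$ is strongly mixing, satisfies the anti-clustering condition and has $\alpha_0>0$. Then the following statements are equivalent.*

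1. *$R_n\xrightarrow{d}R$ for some $R$ with $\mathbb P(R\ne0)>0$.*
2. *Relation (1.1) holds for some constants $a_n>0$, with $\zeta>0$ a.s. and $\mathbb P(\xi\ne0)>0$.*

*In this case $\alpha_0\le2$, the pair $(\xi,\zeta)$ is $(\alpha_0,p)$-stable, $R\overset d=\xi/\zeta$, and $(a_n)$ is regularly varying with index $1/\alpha_0$.*

Some restriction on very heavy tails is needed. For iid symmetric variables with slowly varying tails, (1) holds and (2) fails; see [4]. The limit $R=0$ must also be excluded, since it occurs for $X_t=Z_t-Z_{t-1}$ with any non-degenerate iid sequence $(Z_t)$.

The main use of the anti-clustering condition is in the next lemma, which is proved in Appendix B.

**Lemma 4.2.** *Let $p>1$ and let $(R_n)$ be tight. For a proper scaling limit and a unit vector $\mathbf e$ put*
$$
k(z)=-\log\mathbb E\,e^{z\,\mathbf e^\top S(1)-V(1)},\qquad z\in\mathbb R .
$$
*Under the anti-clustering condition, for every $K>0$ the functions $k,k',k''$ are finite and bounded on $[-K,K]$, uniformly in $\mathbf e$ and in the scaling limit. Under $\varphi$-mixing the same holds for some $K>0$.*

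*Proof of Theorem 4.1.* The continuous mapping theorem shows that (2) implies (1). Assume (1). Then $\mathbb E|R|<\infty$ by Appendix C. Fix a unit vector $\mathbf e$ with $\mathbb P(\mathbf e^\top R>0)>0$.

*Step 1: a real form of (3.3).* Let $\Psi$ be any proper scaling limit, and let $k_r$ be the function of Lemma 4.2 for $\Psi^{(r)}$. Finiteness of an exponential moment of a Lévy process does not depend on time [23, Theorem 25.17]. Hence
$$
M(z,\lambda)=\mathbb E\,e^{z\,\mathbf e^\top S(1)-\lambda V(1)}
$$
is holomorphic on $\mathbb C\times\{\operatorname{Re}\lambda>0\}$, and $M(rz,r^p)=\exp(-\Phi(r^p)k_r(z))$ for real $z$.

Since $\Phi'(1)>0$, the function $h(z)=\Phi^{-1}(-\log M(z,1))$ is holomorphic near $z=0$. By (3.3), $h(is)=H(s\mathbf e,1)$ for small real $s$. Thus the germ of $h$ at zero depends only on the law of $R$. Also by (3.3), $M(rz,r^p)=\exp(-\Phi(r^ph(z)))$ for $r\le1$ and small imaginary $z$, and hence for small complex $z$. In particular,
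$$
\Phi(r^p)\,k_r(z)=\Phi\big(r^ph(z)\big)\tag{4.1}
$$
for $r\le1$ and small real $z$.

By (2.7), $\mathbb P(\mathbf e^\top S(t)>0)>0$ for large $t$. Therefore $k_1(z)\to-\infty$ as $z\to\infty$. As $k_1$ is concave and $k_1(0)=1$, it has a unique positive zero $z_*$. Moreover $k_1<\Phi(\infty)$, because $M(z,1)>\mathbb P(V(1)=0)$.

It follows that $h=\Phi^{-1}\circ k_1$ is positive and real-analytic on $[0,z_*)$, and that $h(z)\to0$ as $z\uparrow z_*$. By analytic continuation, (4.1) holds for all $r>0$ and $z\in[0,z_*)$. Both $z_*$ and $h$ are determined by the germ of $h$, so they are the same for all proper scaling limits.

*Step 2: proper scaling limits are stable.* By (4.1), $k_r(z_*)=0$. Since $k_r(0)=1$, concavity gives $c_r:=-k_r'(z_*)\ge1/z_*$. By Lemma 4.2, $k_r''$ is bounded on $[0,z_*]$ uniformly in $r$. Taylor's formula yields
$$
\Phi\big(r^ph(z)\big)=\Phi(r^p)\,c_r\,(z_*-z)\,\big(1+O(z_*-z)\big),\qquad z\uparrow z_*,
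$$
uniformly in $r>0$.

For small $y>0$ let $z(y)$ be the largest solution of $h(z)=y$ in $[0,z_*)$. Then $z(y)\to z_*$ as $y\downarrow0$. Given $s,\lambda>0$, use the last display with $r^p=\lambda/y$ at the two points $z(sy)$ and $z(y)$. We obtain
$$
\frac{\Phi(s\lambda)}{\Phi(\lambda)}=\lim_{y\downarrow0}\frac{z_*-z(sy)}{z_*-z(y)}.\tag{4.2}
$$
The right-hand side depends neither on $\lambda$ nor on $\Psi$. Hence $\Phi(\lambda)=\lambda^{\alpha/p}$, with the same $\alpha\in(0,p]$ for all proper scaling limits.

By Proposition 3.4, $(S(1),V(1))$ is an $R$-pair. By Lemma 2.1(1), there is therefore at most one proper scaling limit. As in the proof of Theorem 3.1, $(S(1),V(1)^{1/p})$ is $(\alpha,p)$-stable. Lemma 2.3 shows that a proper limit exists and that $\alpha\ge\alpha_0$.

*Step 3: all scaling limits are proper.* Put $\ell(x)=\log N(e^x)$, and call an integer $j$ *good* if $\ell(j+1)-\ell(j)>\alpha/2$. By Step 2 and Lemma 2.2(1), there are $x_k\to\infty$ such that $\ell(x_k+y)-\ell(x_k)\to\alpha y$ locally uniformly. Thus there are arbitrarily long runs of good integers, arbitrarily far out.

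Suppose that infinitely many positive integers are not good. Taking the last one before each run, we find $j_k\to\infty$ such that $j_k$ is not good while $j_k+1,\dots,j_k+k$ are good. A scaling limit along a subsequence of $(e^{j_k})$ then satisfies
$$
\Phi(e^{-p})\ge e^{-\alpha/2},\qquad\Phi(e^{-pj})\le e^{-(j-1)\alpha/2},\quad j\ge1.
$$
The second inequality shows that it is proper, and then the first contradicts Step 2. Hence all large integers are good. By Lemma 2.2(1), $\Phi(0+)=0$ for every scaling limit.

*Step 4: conclusion.* The scaling limit is unique, so (2.6) holds along every sequence $b_k\to\infty$. By Lemma 2.2(1), $N$ is regularly varying with index $\alpha$. Choose a non-decreasing sequence $(a_n)$, regularly varying with index $1/\alpha$, such that $N(a_n)\sim n$; see [1, Theorem 1.5.12]. Then (2.6) gives (1.1).

The vector $\xi$ is non-zero and strictly $\alpha$-stable, so $\alpha\le2$. Any other normalizing sequence in (2) is asymptotically proportional to this one, because $\zeta>0$.

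It remains to show that $\alpha\le\alpha_0$. Take $m,C$ in (2.1) with $\theta\le1/4$, and let $M_n=\max_{t\le n}|X_t|$. Decomposing according to the last exceedance of $x$ among $|X_m|,|X_{2m}|,\dots,|X_{[n/m]m}|$, we get
$$
[n/m]\,\mathbb P(|X|>x)\,\big(3/4-C\,\mathbb P(M_n>x)\big)\le\mathbb P(M_n>x).\tag{4.3}
$$
Let $n=[tN(x)]$ with $t$ small and fixed. Since $M_n\le\gamma_{n,p}$, relation (A.2) below gives $C\,\mathbb P(M_n>x)\le1/4$ for large $x$. Thus $\mathbb P(|X|>x)=O(1/N(x))$, and $\mathbb E|X|^\delta<\infty$ for all $\delta<\alpha$. ∎

### 4.2. Studentized sums

The following is the time series version of the theorem of Giné, Götze and Mason [9].

**Corollary 4.3.** *Let $d=1$, $p=2$ and $\sigma>0$, and assume the conditions of Theorem 4.1. Then $S_n/\gamma_{n,2}\xrightarrow{d}N(0,\sigma^2)$ if and only if there are constants $a_n$ such that*
$$
\gamma_{n,2}/a_n\xrightarrow{\mathbb P}1\qquad\text{and}\qquad S_n/a_n\xrightarrow{d}N(0,\sigma^2).
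$$
*In this case $X$ belongs to the domain of attraction of the normal law, $\mathbb EX=0$, and $a_n^2\sim n\,\mathbb E[X^2\mathbf 1(|X|\le a_n)]$.*

*Proof.* Sufficiency is clear. If $R\sim N(0,\sigma^2)$, then $h(z)=1-\sigma^2z^2/2$ has a simple zero at $z_*$. By (4.2), $\Phi(\lambda)=\lambda$. Hence (1.1) holds with $\zeta=1$.

By (2.6), each of $j$ consecutive blocks of length about $n/j$ contributes $1/j+o_{\mathbb P}(1)$ to $V_n/a_n^2$. Since $j$ is arbitrary, $M_n/a_n\to0$ in probability. By (4.3), $n\,\mathbb P(|X|>a_n)\to0$.

Thus $a_n^{-2}\sum_{t\le n}X_t^2\mathbf 1(|X_t|\le a_n)\to1$ in probability. These variables are uniformly integrable by (B.1) below, applied with $A=1$, $y=2$ and $\theta\le1/4$. This proves the formula for $a_n^2$. As $a_{n+1}\sim a_n$, it follows that
$$
x^2\,\mathbb P(|X|>x)=o\big(\mathbb E[X^2\mathbf 1(|X|\le x)]\big),\qquad x\to\infty .
$$
This characterizes the domain of attraction of the normal law [8, Section XVII.5]. Finally, $\mathbb E|X|<\infty$ and $a_n=o(n)$, so the ergodic theorem gives $\mathbb EX=0$. ∎

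## 5. Examples

### 5.1. Regenerative sequences

We concatenate iid finite blocks whose length $\Lambda$ is aperiodic and has finite mean, and we let $(X_t)$ be the stationary version. It is a function of a stationary aperiodic Harris recurrent Markov chain, and hence is strongly mixing; see [2, Section 3]. Its marginal law is given by
$$
\mathbb Ef(X)=\frac1{\mathbb E\Lambda}\,\mathbb E\sum_{x\in\text{block}}f(x).\tag{5.1}
$$
Up to $O_{\mathbb P}(1)$ terms, $S_n$ and $V_n$ are sums over the first $J_n$ complete blocks, where $J_n/n\to1/\mathbb E\Lambda$ a.s.

In Examples 5.1 and 5.3, the Lévy–Ottaviani inequality shows that the maximal partial sums over $\eta n$ blocks are $O_{\mathbb P}((\eta n)^{1/\alpha})$ in the first coordinate and $O_{\mathbb P}((\eta n)^{p/\alpha})$ in the second. We may therefore replace $J_n$ by $[n/\mathbb E\Lambda]$, with errors $o_{\mathbb P}(n^{1/\alpha})$ and $o_{\mathbb P}(n^{p/\alpha})$.

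### 5.2. Three constructions

**Example 5.1. Every stable ratio is a limit.** Let $p>1$, and let $(\xi_j,\zeta_j)$ be iid copies of an $(\alpha,p)$-stable pair. Both coordinates have tails $O(x^{-\alpha})$. For $K\ge1$ put
$$
D_j=\big\lceil K\log^{3/(p-1)}(e+|\xi_j|)\big\rceil,\qquad\Delta_j=|\xi_j|^pD_j^{1-p}.
$$
The $j$th block starts with $D_j$ entries equal to $\xi_j/D_j$. They are followed by the two entries $\pm(w_j/2)^{1/p}\mathbf e$, where $\mathbf e$ is a unit vector and $w_j\ge0$ is chosen below. With probability $1/2$ we append a zero. The block sum is $\xi_j$, and the $p$th power of the block norm is $w_j+\Delta_j$.

If $\alpha<p$, take $K=1$ and $w_j=\zeta_j^p$. For every $x>0$,
$$
\sum_{j\le n}\Delta_j\le nx^p+\log^{-3}(e+x)\sum_{j\le n}|\xi_j|^p.\tag{5.2}
$$
The last sum is $O_{\mathbb P}(n^{p/\alpha})$, so the left-hand side is $o_{\mathbb P}(n^{p/\alpha})$.

If $\alpha=p$, then $\zeta$ is constant and $\mathbb E\Delta_1<\infty$. Choose $K$ so large that $\mathbb E\Delta_1\le\zeta^p$, and take $w_j=\zeta^p-\mathbb E\Delta_1$.

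In both cases $R_n\xrightarrow{d}\xi/\zeta$. By (5.1), $\mathbb E|X|^\delta<\infty$ for all $\delta<\alpha$. This proves the converse part of Theorem 3.1.

**Example 5.2. Logarithmic moments do not suffice.** Let $p>1$, and let $R^{(j)}$ be iid copies of *any* integrable vector $R$. Independently, let $Z_j$ be iid with $\mathbb P(Z_j>x)=\exp(-\sqrt{\log x})$, $x\ge1$. Use the blocks of Example 5.1 with $\xi_j=Z_jR^{(j)}$, $w_j=Z_j^p$ and $K=1$. Then $\mathbb E\Lambda<\infty$, and $\log(1+|X|)$ has moments of all orders.

Let $Z_n^*=\max_{j\le n}Z_j$. By Darling's theorem [6], $\sum_{j\le n}Z_j/Z_n^*\to1$ in probability. Also $Z_n^*$ exceeds any power of $n$ with probability tending to one. Together with $\mathbb E|R|<\infty$ and (5.2), this shows that the block containing $Z^*_n$ determines the limit of the ratio.

The random index is harmless. Indeed, the largest of the first $(1+\eta)n$ variables $Z_j$ is among the first $(1-\eta)n$ with limiting probability at least $1-2\eta$. Hence $R_n\xrightarrow{d}R$.

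By Example 5.1 and Corollary 3.5(2), the symmetric law on $\{-1,1\}$ is not a stable ratio. So Theorem 3.1 fails for $\alpha_0=0$.

**Example 5.3. Exponential $\varphi$-mixing does not suffice for Theorem 4.1.** Let $d=1$, $p=2$ and $\alpha\in(0,2)$. For a standard normal variable $G$ put
$$
D=\lceil4G^2\rceil,\qquad q_1=\dots=q_D=\frac{\operatorname{sign}G}{2\sqrt D}.
$$
Then $\sum_{i\le D}q_i^2=1/4$ and $|G-\sum_{i\le D}q_i|\le1/2$. Hence there are $q_{D+1}\le q_{D+2}$ such that
$$
\sum_{i\le D+2}q_i=G,\qquad\sum_{i\le D+2}q_i^2=1 .
$$
Let $Z$ be independent of $G$, where $\log Z$ has a density proportional to $(2+\sin\omega x)\,e^{-\alpha|x|}$. We take the blocks $Z\,(q_1,\dots,q_{D+2})$.

Over any fixed number of blocks, the studentized sum is $\sum Z_jG_j/(\sum Z_j^2)^{1/2}$, which is exactly standard normal. Therefore
$$
S_n/\gamma_{n,2}\xrightarrow{d}N(0,1).
$$

To check the mixing rate, let $w=Zq_1$ be the first entry of a block. We have $\mathbb P(D=k+j)\le e^{-j/8}\,\mathbb P(D=k)$. Bayes' formula and the form of the density of $\log Z$ give
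$$
\frac{\mathbb P(D=k+j\mid w)}{\mathbb P(D=k\mid w)}\le3(1+j)\,e^{-j/8},\qquad k\ge1,\ j\ge0.
$$
Consider the Markov chain whose state is the observed part of the current block, with the last two entries marked when they appear. By this bound, the expected time to the end of the block is bounded uniformly in the state. The chain is aperiodic, so it is uniformly ergodic [19, Theorem 16.0.2]. Thus $\varphi(m)\le c\rho^m$ for some $\rho<1$.

For $\omega=0$, formula (5.1) gives $\mathbb P(|X|>x)=c\,x^{-\alpha}$ for $x\ge1$. Hence $X$ is not in the domain of attraction of the normal law.

For $\omega\ne0$, the tail is $x^{-\alpha}$ times a positive periodic function of $\log x$. This function is non-constant if $\mathbb E\sum_j|q_j|^{\alpha-i\omega}\ne0$, which holds for small $\omega$. Then $X$ is not regularly varying. Since $Z^2$ belongs to no domain of attraction, (1.1) with $\zeta>0$ fails for every $(a_n)$.

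## Appendix A. Proofs of Lemmas 2.2 and 2.3

*Proof of Lemma 2.2.* Write $f_n^b(u,\lambda)=\mathbb E\exp(iu^\top S_n/b-\lambda V_n/b^p)$. Insert a gap of length $l$ between two blocks and use the covariance inequality for bounded variables. This gives
$$
|f^b_{n+n'}-f^b_nf^b_{n'}|\le16\,\alpha_{\rm mix}(l)+2\,\mathbb E\big|1-e^{iu^\top S_l/b-\lambda V_l/b^p}\big| .
$$
Letting first $b\to\infty$ and then $l\to\infty$, we obtain
$$
\sup_{n,n'\ge0}|f^b_{n+n'}-f^b_nf^b_{n'}|\to0,\qquad b\to\infty.\tag{A.1}
$$
Since $f_1^b\to1$, the definition of $N$ gives $f^b_{N(b)}(0,1)\to e^{-1}$. By (A.1), $f^b_{[tN(b)]}(0,1)\to e^{-t}$ for rational $t$, and by monotonicity for all $t$. Moreover,
$$
\mathbb P(|S_n|>\eta b)\le\mathbb P(|R_n|>K)+\mathbb P(\gamma_{n,p}>\eta b/K).
$$
The tightness of $(R_n)$ therefore yields
$$
\lim_{t\downarrow0}\limsup_{b\to\infty}\max_{n\le tN(b)}\mathbb P\big(|S_n|+\gamma_{n,p}>\eta b\big)=0,\qquad\eta>0.\tag{A.2}
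$$

Choose $(b_k)$ such that, for every rational $t>0$, the law of $(S_n/b_k,V_n/b_k^p)$ with $n=[tN(b_k)]$ converges vaguely to a measure $\mu_t$ on $\mathbb R^d\times[0,\infty)$. As $(R_n)$ is tight, mass can escape only when the second coordinate becomes large. Hence the transforms converge for $\lambda>0$.

By (A.1), $\mu_{t+t'}=\mu_t*\mu_{t'}$. The total mass of $\mu_t$ is thus $e^{-\kappa t}$ for some $\kappa\in[0,1]$. The law $e^\kappa\mu_1$ is infinitely divisible, and the corresponding Lévy process has law $e^{\kappa t}\mu_t$ at rational times. Relations (A.1) and (A.2) extend (2.6) to arbitrary $n_k/N(b_k)\to t$.

The limit $e^{-t\Phi(r^p)}$ of $f^{b_k}_{[tN(b_k)]}(0,r^p)$ crosses the level $e^{-1}$ at $t=1/\Phi(r^p)$. This gives $N(b_k/r)/N(b_k)\to1/\Phi(r^p)$, and (1) follows.

For (2), let $\mu_t$ denote the limit measure for any $t>0$. Then
$$
\mu_t(|s|>\eta,\ v<\delta)\le\sup_n\mathbb P(|R_n|>\eta\delta^{-1/p}),
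$$
which vanishes as $\delta\downarrow0$. Next, let $f\ge0$ be continuous with compact support in $\mathbb R^d$, and let $0\le f_0\le1$ be continuous with compact support in $(0,\infty)$. Then
$$
\int f(s/v^{1/p})f_0(v)\,\mu_t(ds,dv)=\lim_k\mathbb E\big[f(R_{n_k})f_0(V_{n_k}/b_k^p)\big]\le\mathbb Ef(R).
$$
Letting $f_0\uparrow1$ proves (2.7). ∎

*The set $\mathcal G$.* Let $\mathcal G$ consist of the functions $g(y)=-\log\Phi(e^{-py})$, $y\in\mathbb R$, for all scaling limits. Put $\ell(x)=\log N(e^x)$. By Lemma 2.2(1), $\mathcal G$ is the set of all pointwise limits of $\ell(x_k+\cdot)-\ell(x_k)$ with $x_k\to\infty$.

Since $\Phi$ is concave, each $g$ is non-decreasing and $p$-Lipschitz, with $g(0)=0$. The convergence is locally uniform, and a diagonal argument shows that $\mathcal G$ is closed. Hence $\mathcal G$ is compact for locally uniform convergence. The shift $Tg=g(1+\cdot)-g(1)$ is a homeomorphism of $\mathcal G$.

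*Proof of Lemma 2.3.* For $\delta<\alpha_0$,
$$
1-e^{-1}\le N(b)\,\mathbb E\big[1\wedge|X/b|^p\big]\le N(b)\,b^{-\delta}\,\mathbb E|X|^\delta .
$$
Thus $\liminf_{x\to\infty}\ell(x)/x\ge\alpha_0$. For every integer $j\ge1$ it follows that $\limsup_x(\ell(x+j)-\ell(x))\ge\alpha_0j$. Hence there is $g_j\in\mathcal G$ with $g_j(j)\ge\alpha_0j$.

Any weak limit point $\Pi$ of the measures $j^{-1}\sum_{i=0}^{j-1}\delta_{T^ig_j}$ is $T$-invariant and satisfies $\int g(1)\,\Pi(dg)\ge\alpha_0$. Apply Birkhoff's theorem to $T$ and to $T^{-1}$. For $\Pi$-a.e. $g$, the ratio $g(y)/y$ converges to one and the same limit as $y\to\pm\infty$, and this limit has mean at least $\alpha_0$. Choose $g$ for which the limit is at least $\alpha_0$, and denote the limit by $p\beta$. ∎

## Appendix B. Proof of Lemma 4.2

We use variants of the Ottaviani and Hoffmann-Jørgensen inequalities. For $\varphi$-mixing sequences such inequalities appear in Peligrad [21].

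Assume (2.1). Let $U_t=f(X_t)\le A$ with $A>0$, and put $T_n^*=\max_{0\le j\le n}(U_1+\dots+U_j)$. Let $\tau$ be the first time at which the partial sums exceed $x\ge0$. Up to time $\tau+m-1$ they do not exceed $x+mA$. For $y>0$, an application of (2.1) on each event $\{\tau=j\}$ gives
$$
\mathbb P(T_n^*>x+mA+y)\le\mathbb P(T_n^*>x)\,\big(\theta+C\,\mathbb P(T_n^*>y)\big).
$$
By iteration,
$$
\mathbb P\big(T_n^*>j(mA+y)\big)\le\big(\theta+C\,\mathbb P(T_n^*>y)\big)^j,\qquad j\ge1.\tag{B.1}
$$

Now let $\tau$ be the first time at which $|S_j|>3x$. Suppose that $\tau=j\le n$ and $|S_{n+m}-S_{j+m-1}|\le x$. Then $|S_{n+m}|>x$ or $\gamma_{n+m,p}>x/m$. Hence, by (2.1),
$$
\mathbb P\big(\max_{j\le n}|S_j|>3x\big)\Big(1-\theta-C\max_{j\le n+m}\mathbb P(|S_j|>x)\Big)\le\mathbb P(|S_{n+m}|>x)+\mathbb P(\gamma_{n+m,p}>x/m).
$$
If $\theta<1$, then (A.2) implies
$$
\lim_{t\downarrow0}\limsup_{b\to\infty}\mathbb P\big(\max_{j\le tN(b)}|S_j|>\eta b\big)=0,\qquad\eta>0.\tag{B.2}
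$$

For $|u|\le2K$ take $U_t=u^\top X_t/b-|X_t/b|^p$. Since $p>1$,
$$
U_t\le A:=\sup_{x\ge0}(2Kx-x^p)<\infty .
$$
We need (2.1) with $\theta e^{mA+1}\le1/4$. Under the anti-clustering condition this holds for every $K$, by taking $\rho=e^{-A-1}/4$. Under $\varphi$-mixing take $C=1$ and $\theta=e^{-2}/4$, choose $m$ with $\varphi(m)\le\theta$, and then choose $K$ so small that $mA\le1$.

By (B.2) there is an integer $J$ such that $C\,\mathbb P(T_n^*>1)\le\theta$ for $n=[N(b)/J]$, all large $b$ and all $|u|\le2K$. Then (B.1) with $y=1$ gives
$$
\mathbb Ee^{T_n^*}\le e^{mA+1}\sum_{j\ge0}\big(2\theta e^{mA+1}\big)^j\le2e^{mA+1}.
$$
By Fatou's lemma and the independence of increments, every proper scaling limit satisfies
$$
\mathbb E\,e^{u^\top S(1)-V(1)}\le(2e^{mA+1})^J,\qquad|u|\le2K.
$$
Thus $e^{-k}$ and its first two derivatives are uniformly bounded on $[-K,K]$. By the Cauchy–Schwarz inequality, $e^{-k(z)}e^{-k(-z)}\ge e^{-2}$. Hence $e^{-k}$ is also bounded away from zero there, and the lemma follows. ∎

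## Appendix C. Proof of the integrability of $R$

For $p\le1$ we have $|R_n|\le1$. Let $p>1$, and take the scaling limit of Lemma 2.3. By (2.7), $S(t)/V(t)^{1/p}\overset d=R$ for all $t>0$.

*The case $\alpha_0>1$.* For all $t>0$,
$$
\big|e^{-t\Psi(u,\lambda)}-e^{-t\Phi(\lambda)}\big|\le\mathbb E\big[2\wedge c|u|\lambda^{-1/p}|R|\big].
$$
Choose $\varepsilon'>0$ such that the right-hand side is at most $1/10$ for $|u|\le\varepsilon'\lambda^{1/p}$. For these $(u,\lambda)$ and all $t\le1/(10\,\Phi(\lambda))$ we have $|e^{-t\Psi}-1|\le1/5$. By continuity in $t$, this implies $|\Psi(u,\lambda)|\le3\Phi(\lambda)$. With $\lambda=(|u|/\varepsilon')^p$ we get
$$
|1-\mathbb Ee^{iu^\top S(1)}|\le|\Psi(u,\lambda)|+\Phi(\lambda)\le4\Phi(\lambda)=O(|u|^\delta),\qquad u\to0,
$$
for every $\delta<\alpha_0$. Hence $S(1)$ has a finite moment of some order greater than one. Since $\Phi$ grows like a power, $V(1)$ has negative moments of all orders. Hölder's inequality gives $\mathbb E|R|<\infty$.

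*The $\varphi$-mixing and anti-clustering cases.* For a unit vector $\mathbf e$,
$$
\Gamma(1+1/p)\,\mathbb E|\mathbf e^\top R|=\int_0^\infty\mathbb E\big[|r\,\mathbf e^\top S(1)|\,e^{-r^pV(1)}\big]\,\frac{dr}r .\tag{C.1}
$$
Put $t=\Phi(r^p)$, and let $k_r$ be the function of Lemma 4.2 for $\Psi^{(r)}$. Differentiating $e^{-tk_r(z)}$ twice at $z=0$, we obtain
$$
\mathbb E\big[(r\,\mathbf e^\top S(1))^2e^{-r^pV(1)}\big]=\big(t^2k_r'(0)^2-t\,k_r''(0)\big)e^{-t}\le c\,(t+t^2)\,e^{-t}.
$$
By the Cauchy–Schwarz inequality, the expectation under the integral in (C.1) is at most $c\,(t+t^2)^{1/2}e^{-t}$. Since $t=r^{p\beta+o(1)}$ both as $r\downarrow0$ and as $r\to\infty$, the integral is finite. ∎
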